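# A short proof of the multi-soliton theorem for the spin Benjamin–Ono equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berntson, Langmann and Lenells showed that solutions of the spin Calogero–Moser system with constrained initial data give multi-solitons of the spin Benjamin–Ono equation and of the spin non-chiral intermediate long-wave equation. We prove this with one Laurent expansion, Liouville's theorem, and uniqueness for linear ODEs. The proof needs no Bäcklund transformation, no addition formulas and no double sums. It treats the rational, trigonometric and hyperbolic cases together, for Hermitian and non-Hermitian solutions. A short further argument shows that, for Hermitian solutions, the hypothesis on the location of the poles is needed only at the initial time.

## 1. The theorem

Fix $d\ge1$ and $L,\delta>0$. There are three cases, each with a function $\alpha$, its set of poles $\Lambda$, and a region $\Omega$.

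| Case | $\alpha(z)$ | $\Lambda$ | $\Omega$ |
|---|---|---|---|
| I | $1/z$ | $\{0\}$ | $\operatorname{Im}z<0$ |
| II | $\frac{\pi}{L}\cot\frac{\pi z}{L}$ | $L\mathbb Z$ | $\operatorname{Im}z<0$ |
| III | $\frac{\pi}{2\delta}\coth\frac{\pi z}{2\delta}$ | $2i\delta\mathbb Z$ | $-\delta<\operatorname{Im}z<0$ |

Put $V=-\alpha'$. In each case $\alpha$ is odd and $\Lambda$-periodic, and there is a real constant $\beta$ with
$$\alpha(z)=z^{-1}+\beta z+O(z^3).$$

**The equations.** Let
$$T\phi(x)=\frac1\pi\,\mathrm{p.v.}\!\int\alpha(y-x)\phi(y)\,dy,$$
where the integral is over $\mathbb R$ in cases I and III and over a period in case II. In cases I and II, $T$ is the Hilbert transform $H$. The *spin Benjamin–Ono (sBO) equation* for a $d\times d$ matrix $U(x,t)$ is
$$U_t+\{U,U_x\}+HU_{xx}+i[U,HU_x]=0,\tag{1}$$
where $\{\cdot,\cdot\}$ is the anticommutator. In case III let also
$$\tilde T\phi(x)=\frac1\pi\int_{\mathbb R}\alpha(y-x+i\delta)\phi(y)\,dy.$$
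The *spin non-chiral intermediate long-wave (sncILW) equation* is
$$\begin{aligned}
U_t+\{U,U_x\}+TU_{xx}+\tilde TW_{xx}+i[U,TU_x+\tilde TW_x]&=0,\\
W_t-\{W,W_x\}-TW_{xx}-\tilde TU_{xx}+i[W,TW_x+\tilde TU_x]&=0.
\end{aligned}\tag{2}$$

**The particle system.** Let $J$ be a time interval containing $0$. A solution on $J$ of the *spin Calogero–Moser (sCM) system* of Gibbons and Hermsen [6] consists of points $a_j(t)\in\mathbb C$, distinct modulo $\Lambda$, and column vectors $e_j(t)$ and row vectors $f_j(t)$ of length $d$. With $P_j=e_jf_j$, they satisfy
$$\dot e_j=2i\sum_{k\ne j}V(a_j-a_k)P_ke_j,\qquad \dot f_j=-2i\sum_{k\ne j}V(a_j-a_k)f_jP_k,\tag{3}$$
$$\ddot a_j=-4\sum_{k\ne j}V'(a_j-a_k)\,f_jP_ke_j,\tag{4}$$
and $f_je_j=1$ at $t=0$. By (3), $f_je_j=1$ on all of $J$.

**The ansatz.** Take two sCM solutions $(a_j,e_j,f_j)_{j=1}^N$ and $(b_k,g_k,h_k)_{k=1}^M$ on $J$, and a constant matrix $K$. Put $Q_k=g_kh_k$ and, for complex $x$,
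$$A=i\sum_{j}P_j\,\alpha(x-a_j),\qquad B=-i\sum_{k}Q_k\,\alpha(x-b_k),\qquad U=K+A+B.$$
Write $F^\circ(p)$ for the constant term of the Laurent series of a meromorphic function $F$ at $p$. When all $N+M$ poles are distinct modulo $\Lambda$, define the *defects*
$$c_j=f_j\big(\dot a_j-2U^\circ(a_j)\big),\qquad \tilde c_k=\big(\dot b_k-2U^\circ(b_k)\big)g_k.$$
Scalars are identified with multiples of the identity matrix. Written out, the first defect is
$$c_j=\dot a_jf_j-2f_jK-2i\sum_{k\ne j}\alpha(a_j-a_k)f_jP_k+2i\sum_k\alpha(a_j-b_k)f_jQ_k.\tag{5}$$

The *Hermitian case* is $M=N$, $K=K^\dagger$ and $(b_j,g_j,h_j)=(\bar a_j,f_j^\dagger,e_j^\dagger)$. Taking adjoints in (3) and (4) shows that this second family is an sCM solution whenever the first is. In this case $\tilde c_j=c_j^\dagger$.

**Theorem.** *Suppose that at $t=0$ all $a_j$ and $\bar b_k$ lie in $\Omega$ and all defects vanish.*

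*(a) If all $a_j$ and $\bar b_k$ lie in $\Omega$ throughout $J$, then the defects vanish on $J$. In cases I and II, $U$ solves (1) on $\mathbb R\times J$. In case III, $U$ and $W(x,t)=-U(x+i\delta,t)$ solve (2) on $\mathbb R\times J$.*

*(b) In the Hermitian case, the hypothesis of (a) holds automatically.*

For $K=0$, the Hermitian case of (a) in cases I and II is the main theorem of Berntson, Langmann and Lenells [1, Theorem 3.1]. In case III it is their Theorem 4.1. The general case with $K=0$ gives their Theorems B.1 and C.1. The extension to $K\neq0$ is stated in [3].

In case III, the points called $a_j$ and $b_k$ in [1] are our $a_j-i\delta/2$ and $b_k+i\delta/2$. These translations do not affect (3) and (4). We use the shifts of Theorem 4.1 of [1] and of the proof of Theorem C.1; the displayed ansatz in the statement of Theorem C.1 has their signs reversed.

## 2. Previous proofs and what is new

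The scalar pole ansatz is due to Chen, Lee and Pereira [5]. The known proof of (a) has three parts.

1. The ansatz is substituted into the PDE. An addition formula for $\alpha$ reduces the resulting double sums, which yields the first-order system consisting of (3) and $c_j=0$, $\tilde c_k=0$ [1, Propositions 3.1 and C.1].
2. This first-order system is shown to imply (4) [1, Proposition 2.1]. This extends the Bäcklund transformation of Gibbons, Hermsen and Wojciechowski [7]. The proof cancels three-particle terms by functional identities and symmetrization.
3. For $d>1$ the first-order system is overdetermined, so one must show that constraints imposed at $t=0$ persist. Berntson [2] supplied this step. By a calculation of several pages, he derived a homogeneous linear ODE for quantities measuring the failure of the constraints.

The later paper [3] treats the elliptic case and streamlines part 3 by not computing the linear ODE exactly. It still passes through the first-order system and a Bäcklund transformation, using functional identities. I know of no simpler proof than these.

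**The new point is that one local calculation replaces all three parts.** Let $R$ be the error made by inserting the ansatz into the PDE. At each pole, the singular part of $R$ is given by the defect, and the constant term of $R$ gives the time derivative of the defect. By Liouville's theorem, the singular parts determine the constant terms linearly. The defects therefore obey a homogeneous linear ODE, so they vanish, and then so does $R$. Three-particle terms are never expanded.

Some ingredients are borrowed. Propagating constraints by a linear ODE is the strategy of [2, 3]. The equation $R=0$ is, up to a sign convention, the spin version [1, §5.3] of the bidirectional Benjamin–Ono equation of [8]. Reading Calogero–Moser equations as relations among Laurent coefficients at one pole is an idea I know from Krichever's work on linear equations with meromorphic solutions [9]; see [10] for the link with the spin system. No result of these papers is assumed below.

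Part (b) was conjectured in [1, Remark 3.1]. For sBO, Gérard [4] deduced it from a Lax pair and global well-posedness. For sncILW it is left open in the remarks following [3, Theorem 2.1], and I have not found a proof in the literature.

As in [1], we do not treat the elliptic case or continuation through collisions, where (3) and (4) are undefined.

## 3. Proof of part (a)

Since $a_j,\bar b_k\in\Omega$, we have $a_j-b_k\notin\Lambda$. So all poles are distinct modulo $\Lambda$. Put $G=i(A-B)_x$ and define a meromorphic function of $x$ by
$$R=U_t+\{U,U_x\}+G_x+i[U,G].$$
Since $U_x=A_x+B_x$, this is
$$R=U_t+i(A-B)_{xx}+2A_xU+2UB_x.\tag{6}$$

### Step 1. It suffices to prove $R=0$

This step is the usual application of Cauchy's theorem.

*Cases I and II.* The function $A_x$ is holomorphic on the closed upper half-plane. In case I it is $O(|x|^{-2})$. In case II it is periodic and decays exponentially as $\operatorname{Im}x\to\infty$. Closing the contour upwards, with an indentation at $y=x$, gives $HA_x=iA_x$. Closing it downwards gives $HB_x=-iB_x$. Thus $HU_x=G$, and in the same way $HU_{xx}=G_x$. The left side of (1) is therefore $R$.

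*Case III.* Write $\phi^\delta(x)=\phi(x+i\delta)$. Let $\phi$ be meromorphic and $2i\delta$-periodic, decay exponentially as $|\operatorname{Re}x|\to\infty$, and have no poles in the strip $0\le\pm\operatorname{Im}x\le\delta$. Integrating $\alpha(y-x)\phi(y)$ around this strip, with an indentation at $y=x$, gives
$$T\phi-\tilde T\phi^\delta=\pm i\phi.$$
The upper sign applies to $A_x$ and $B_x^\delta$, and the lower sign to $B_x$ and $A_x^\delta$. Since $W=-U^\delta$, we get
$$TU_x+\tilde TW_x=G,\qquad TW_x+\tilde TU_x=G^\delta,$$
and likewise with one more $x$-derivative. The left sides of (2) are therefore $R$ and $-R^\delta$.

### Step 2. One Laurent expansion

**Lemma.** *For each $j$, as $x\to a_j$,*
$$R=\frac{i\,e_jc_j}{(x-a_j)^2}+O(1),\qquad\text{and}\qquad \dot c_j=-2f_jR^\circ(a_j)-2c_j\big(B_x(a_j)+i\beta\big).\tag{7}$$
*For each $k$, as $x\to b_k$,*
$$R=\frac{-i\,\tilde c_kh_k}{(x-b_k)^2}+O(1),\qquad\text{and}\qquad \dot{\tilde c}_k=-2R^\circ(b_k)g_k-2\big(A_x(b_k)-i\beta\big)\tilde c_k.\tag{8}$$

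*Proof.* Fix $j$ and drop it from the notation. With $z=x-a(t)$, expand
$$A=\frac{iP}{z}+\sum_{n\ge0}A_nz^n,\qquad B=\sum_{n\ge0}B_nz^n,\qquad U=\frac{iP}{z}+\sum_{n\ge0}U_nz^n.$$
Then $U_n=A_n+B_n$ for $n\geq1$. Put $D=\dot a-2U_0$, so that $c=fD$. From the definition of $A$,
$$A_1=i\beta P-i\sum_{k\ne j}V(a-a_k)P_k,\qquad A_2=-\frac i2\sum_{k\ne j}V'(a-a_k)P_k.$$
Since $fe=1$, we have $Pe=e$, $fP=f$ and $P^2=P$. So (3) and (4) read
$$\dot e=-2(A_1-i\beta)e,\qquad \dot f=2f(A_1-i\beta),\qquad \ddot a=-8i\,fA_2e.\tag{9}$$
In particular, $\dot P=-2[A_1,P]$.

The table lists the Laurent coefficients of the four terms of (6). The first row uses $\partial_tz=-\dot a$.

| | $z^{-3}$ | $z^{-2}$ | $z^{-1}$ | $z^0$ |
|---|---|---|---|---|
| $U_t$ | $0$ | $i\dot aP$ | $i\dot P$ | $\dot U_0-\dot aU_1$ |
| $i(A-B)_{xx}$ | $-2P$ | $0$ | $0$ | $2i(A_2-B_2)$ |
| $2A_xU$ | $2P^2$ | $-2iPU_0$ | $2iA_1P-2iPU_1$ | $2A_1U_0+4iA_2P-2iPU_2$ |
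| $2UB_x$ | $0$ | $0$ | $2iPB_1$ | $2U_0B_1+4iPB_2$ |

The $z^{-3}$ column sums to $0$. The $z^{-2}$ column sums to $iPD=iec$. The $z^{-1}$ column sums to $i(\dot P+2[A_1,P])=0$. This proves the first half of (7).

The last column sums to
$$R^\circ(a)=\dot U_0-A_1D-DB_1+4iA_2P+2i(1-P)(A_2-B_2).$$
Multiply on the left by $2f$, which kills the last term. Separately, differentiate $c=fD$ using the equation for $\dot f$. The results are
$$\begin{aligned}
2fR^\circ(a)&=2f\dot U_0-2fA_1D-2cB_1+8i(fA_2e)f,\\
\dot c&=-2f\dot U_0+2fA_1D-2i\beta c+\ddot af.
\end{aligned}$$
Adding them gives
$$\dot c+2fR^\circ(a)+2c(B_1+i\beta)=(\ddot a+8i\,fA_2e)\,f.\tag{10}$$
The right side vanishes by (9). This proves (7).

Statement (8) follows by symmetry. Put $F^\sharp(x)=F(\bar x)^\dagger$, and note that $\alpha^\sharp=\alpha$. Form the ansatz from $K^\dagger$ and the sCM solutions $(\bar b_k,h_k^\dagger,g_k^\dagger)$ and $(\bar a_j,f_j^\dagger,e_j^\dagger)$, in this order. This replaces $(A,B,U)$ by $(B^\sharp,A^\sharp,U^\sharp)$. By (6) it replaces $R$ by $R^\sharp$, and the defect at $\bar b_k$ is $\tilde c_k^\dagger$. The adjoint of (7) for these data is (8). ∎

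### Step 3. Liouville's theorem closes the system

We claim that, at each time,
$$R=i\sum_je_jc_j\,V(x-a_j)-i\sum_k\tilde c_kh_k\,V(x-b_k).\tag{11}$$
Let $E$ be the left side minus the right side. It is $\Lambda$-periodic. Since $V(z)=z^{-2}+O(1)$, the Lemma shows that it is entire.

In case I, $E\to0$ at infinity, so $E=0$.

In cases II and III, $\alpha$ tends to opposite constants at the two ends of a period strip, and its derivatives tend to $0$. Every term of $E$ has a derivative of $\alpha$ as a factor, except for
$$i\sum_j\dot P_j\,\alpha(x-a_j)-i\sum_k\dot Q_k\,\alpha(x-b_k).$$
So $E$ has finite and opposite limits at the two ends. It is therefore bounded, hence constant, hence zero. This proves (11).

By (11), the matrices $R^\circ(a_j)$ and $R^\circ(b_k)$ are linear in the defects. The coefficients are continuous on $J$, because the poles stay distinct modulo $\Lambda$. Thus (7) and (8) give a homogeneous linear system of ODEs for $(c_1,\dots,c_N,\tilde c_1,\dots,\tilde c_M)$ with continuous coefficients.

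The defects vanish at $t=0$, so they vanish on $J$. Now (11) gives $R=0$, and Step 1 completes the proof of (a). ∎

## 4. Proof of part (b)

Suppose that some $a_j$ leaves $\Omega$ at a positive time in $J$; negative times are treated in the same way. Let $t_*\in J$ be the first positive time at which one of these points, say $a_j$, lies on $\partial\Omega$. By (a), applied on $[0,t_*)$, we have $c_j=0$ on that interval.

At time $t_*$ we have $a_j-\bar a_j\in\Lambda$. For $k\ne j$ it follows that
$$a_j-\bar a_k\equiv\overline{a_j-a_k}\not\equiv0\pmod\Lambda.$$
Hence, as $t\uparrow t_*$, every term on the right of (5) stays bounded, except possibly
$$2i\,\alpha(a_j-\bar a_j)\,f_jQ_j=2i\,\alpha(a_j-\bar a_j)\,|f_j|^2e_j^\dagger.$$
This term is unbounded: $|\alpha(a_j-\bar a_j)|\to\infty$, while $f_je_j=1$ forces $e_j(t_*)$ and $f_j(t_*)$ to be nonzero. This contradicts $c_j=0$. ∎

## 5. Two complements

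**The Bäcklund transformation is a by-product.** Steps 2 and 3 use nothing about the location of the poles except that they are distinct modulo $\Lambda$. So, while they remain distinct, two sCM solutions whose defects vanish initially solve the overdetermined first-order system. This recovers the consistency of that system, first proved in [2].

Conversely, (10) and (11) were derived without using (4). Suppose that both families satisfy (3) and the normalization, and that all defects vanish identically. Then $\dot a_j=2f_jU^\circ(a_j)e_j$ is continuously differentiable, and (11) gives $R=0$. The left side of (10) therefore vanishes, which is (4) for the first family. The second family follows by symmetry. This is [1, Proposition 2.1].

**Part (b) fails for non-Hermitian solutions.** Take $d=N=M=1$, $K=0$, all spins equal to $1$, and
$$a=a_0+vt,\qquad b=b_0+vt,\qquad v=-2i\,\alpha(a_0-b_0),$$
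with $a_0,\bar b_0\in\Omega$. These are sCM solutions on $\mathbb R$, and both defects vanish. Since $\alpha$ is an open map, we can choose $a_0$ and $b_0$ so that $v\notin\mathbb R$. Then $a$ leaves $\Omega$ at a finite positive or negative time. So the hypothesis of (a) is not automatic in general.
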